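\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\avv}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\begin{document}

\begin{titlepage}
\begin{center}
{\Large\bf Existence and uniqueness of the optimal Robertson-Walker fit, and non perturbative bounds on backreaction}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{2cm}

{\bf Abstract:} We solve the fitting problem for a weakly gravitating inhomogeneous universe without truncating the perturbation expansion. The optimal coordinates minimize one volume integral, the mean square deformation of the light cones in a periodic box between two given spacelike surfaces. The scale factor is read off afterwards. Among all coordinate systems in which the deformation stays below a universal constant, any stationary point is the absolute minimum, and it is unique up to translations, spatial rotations and scaling. The proof rests on a polynomial which controls arbitrarily large local boosts and dilations. The minimum exists, and its perturbation series converges, if the amplitude of the perturbation summed over length scales is a small number $\eps$. Gradients enter this condition only through a logarithm, which cannot be removed, and the density contrast is unrestricted. In the optimal coordinates, and for any matter obeying the weak energy condition, backreaction is a radiation fluid whose density is bounded above and below by the energy of the transverse traceless modes, up to an error $O(\eps)$. The power of $\eps$ is optimal. Typical light rays have the redshift given by the fitted scale factor when these modes are weak.

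\end{titlepage}

\section{Introduction}

To describe the real universe by a Robertson-Walker (R-W) metric one has to choose coordinates in which the metric looks nearly homogeneous, and a scale factor which represents it there. This is the fitting problem of Ellis and Stoeger \cite{ES}. It precedes the averaging problem, reviewed in \cite{Buchert}, because backreaction is defined only after a background has been chosen.

Gromes \cite{Gromes} proposed to make the choice by minimizing volume integrals which vanish for an exact R-W metric. His definition is non perturbative, but the minimization is carried out in first order and sketched in second order. Whether the non linear problem has a solution, and whether it has only one, is left open. This matters, since the procedure is covariant only if two observers cannot end up in different minima. Backreaction is then estimated in second order, for a static dust model due to Wetterich \cite{Wetterich}, and found to be of relative size comparable to the Newtonian potential.

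There are other geometric prescriptions for coordinates, such as the minimal distortion gauge \cite{SY}, or constant mean curvature slices with harmonic spatial coordinates \cite{AM}. They do not aim at a best approximation of the four dimensional metric. We know of no existence and uniqueness theorem for such an approximation.

More is known about backreaction. Extending work of Isaacson \cite{Isaacson} and Burnett \cite{Burnett}, Green and Wald \cite{GW} considered families of metrics which tend to a given background while their first derivatives stay bounded. They proved that the limiting backreaction is traceless and has non negative energy density if matter obeys the weak energy condition. The assumptions have been disputed \cite{BC}. Mondino, Ryborz and S\"amann \cite{MRS} recently showed that lower bounds on the timelike Ricci curvature survive uniform limits of uniformly globally hyperbolic metrics, with no condition on derivatives. These are theorems about limits. They neither select a background for a given metric nor bound the error at finite amplitude, whose size is still under discussion \cite{GF}.

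We take over the idea of \cite{Gromes}, replace its four minimizations by a single one, and prove that its two criteria are met exactly.

\head{Covariance:} Two observers who start from unrelated coordinates obtain optimal systems which differ only by the eight parameter group of translations, spatial rotations and scaling (Theorem 1).

\head{Optimization:} The optimal system exists, and it is an absolute minimum and not only a local one (Theorems 1 and 2).

\medskip
The solution has the following further properties.

\begin{itemize}
\item It depends only on the light cones. No flow of matter and no trial scale factor enter the minimization.
\item Uniqueness requires no bound on any derivative of the metric. Existence requires a logarithmic one, and the logarithm is necessary.
\item The perturbation series for the coordinates converges geometrically.
\item Backreaction obeys two-sided bounds at finite amplitude, for time dependent fields and general matter (Theorem 3). A mean square bound on the derivatives of the perturbation is a consequence and not an assumption.
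\end{itemize}

The uniqueness proof follows the pattern of John's theorem for small strains in elasticity \cite{John}, and the device of adding a null Lagrangian to the energy is familiar there \cite{CDKM}. Rigidity estimates are known for rotations and Euclidean conformal maps \cite{Resh,FJM,FZ}, and the stability of Lorentz maps was studied by Gurov \cite{Gurov}. The new ingredient is a null Lagrangian which is positive on the whole non compact group of dilations and Lorentz transformations, except at the identity.

Sect.~2 defines the fit. Sect.~3 proves uniqueness, and sect.~4 constructs the solution to all orders. Sect.~5 treats averaging and sect.~6 backreaction. Sect.~7 summarizes the results and their limitations.

\section{Conditions for the optimal coordinates}

We use conformal time $t=x^0$, so that a spatially flat R-W metric is $a^2(t)\eta$, with $\eta=\mathrm{diag}(-1,1,1,1)$. The four dimensional volume is a periodic box between two given spacelike surfaces, which we call the ends. Thus it is a manifold $[0,1]\times T^3$ with a smooth Lorentzian metric $g$.

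A {\em coordinate system} is an orientation preserving $C^1$ diffeomorphism $x$ from the universal cover onto $[t_0,t_1]\times\mathbb R^3$. It must have $x^0=t_0$ on the initial end, and the periodicity must act by a lattice of spatial translations. The lattice, the times $t_0,t_1$, and the foliation between the ends are free. We write $\av f$ for the average over a slice $t=const.$ and $\avv f$ for the average over the whole volume, both with the coordinate measure. For matrices, $A:B=\sum A_{\mu\nu}B_{\mu\nu}$ and $|A|^2=A:A$. The unit matrix is $I$, and $A_s$ is the spatial $3\times3$ block of $A$. Repeated indices are summed.

The light cones are described by
\begin{equation}
\hat g=\frac{(g^{\mu\nu})}{|\det(g^{\mu\nu})|^{1/4}},\qquad S=\hat g-\eta .
\end{equation}
A system is {\em admissible} if $|S|\le\delta$ everywhere, where $\delta$ is a small pure number fixed in sect.~3. This condition does not refer to any other system or to a background. The fit consists of two steps.
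\begin{align}
&\mbox{\bf Step 1:}\quad J[x]\equiv\avv{|S|^2}=\mbox{Minimum over all admissible systems.}\label{J}\\
&\mbox{\bf Step 2:}\quad a^2(t)\equiv\av{g_{ii}}/3,\qquad g\equiv a^2(t)(\eta+h).\label{a}
\end{align}
Step 2 is essentially the last step of \cite{Gromes}. Admissibility and $J$ are invariant under the eight parameter group
\begin{equation}
x\to\lambda Rx+const.,\qquad\lambda>0,\quad R\in SO(3)\ \mbox{acting on the }x^i.\label{group}
\end{equation}

Let $y$ be a second system and $F=\partial y/\partial x$. We label quantities by the system in which they are computed. Then
\begin{equation}
S_y=\frac{F\hat g_xF^T}{(\det F)^{1/2}}-\eta,\qquad J[y]=\frac{\avv{|S_y|^2\det F}}{\avv{\det F}},\label{trafo}
\end{equation}
with the averages taken in the system $x$. For $F=I+A$ and small $A$,
\begin{equation}
S_y=S_x+KA+O\big((|S_x|+|A|)|A|\big),\qquad KA\equiv A\eta+\eta A^T-\tfrac12(\tr A)\eta .\label{K}
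\end{equation}
The kernel of $K$ consists of the infinitesimal dilations, rotations and boosts.

We call $x$ {\em stationary} if the first variation of $J$ vanishes for all shifts $\varphi$ which lead to coordinate systems. These are the $C^1$ fields for which $\varphi^0$ is constant on each end and $\varphi(x+z)-\varphi(x)$ is a constant spatial vector for each lattice vector $z$. Put
\begin{equation}
\mathcal L(F)=(|S_y|^2-J[x])\det F .
\end{equation}
Differentiating at $F=I$ gives the condition for stationarity,
\begin{equation}
\avv{\sigma:\nabla\varphi}=0,\qquad\sigma\equiv\frac{\partial\mathcal L}{\partial F}(I)=4S\hat g-(\eta:S+J[x])\,I .\label{EL}
\end{equation}

\section{Uniqueness}

{\bf Theorem 1.} {\em There are pure numbers $\delta,c>0$ with the following property. Let $x$ and $y$ be admissible. After a transformation (\ref{group}) of $y$, the quantity
\begin{equation}
d=\avv{\min(|F-I|,|F-I|^2)}
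\end{equation}
satisfies
\begin{align}
c\,d&\le J[y]+J[x],\label{rig}\\
c\,d&\le J[y]-J[x]\qquad\mbox{if $x$ is stationary.}\label{min}
\end{align}
In particular, a stationary admissible system is the absolute minimum of (\ref{J}), and it is unique up to (\ref{group}).}

\medskip
Inequality (\ref{rig}) says that any two good fits are close to each other. The difficulty is that $F$ has no a priori bound, since it may be near a different large boost or dilation at each point. In this section $C$ and $c$ denote positive pure numbers.

\head{Step 1: A polynomial with non positive average.}
Let $m_{\mu\nu}(F)$ be the principal $2\times2$ minor with rows and columns $\mu,\nu$. Put $M_s=m_{12}+m_{13}+m_{23}$ and $M_t=m_{01}+m_{02}+m_{03}$, and define
\begin{equation}
P(F)=5+5F_{00}-4\,\tr F_s+2(M_s-M_t)+\det F_s+\det F .\label{P}
\end{equation}

Translate both systems such that $x^0\in[0,\tau]$ and $y^0\in[0,b\tau]$. The two lattices are related by a matrix $B$ with $\det B>0$. By a rotation and a scaling of $y$ we make $B$ symmetric and positive, with $\tr B=3$. This is the transformation meant in the theorem.

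With $\bar F=\mathrm{diag}(b,B)$, the field $u=y-\bar Fx$ is periodic in space, and $u^0$ vanishes on both ends. The reflection $u(-t,{\bf x})=\eta\,u(t,{\bf x})$ therefore extends $u$ to a Lipschitz field which also has period $2\tau$ in time. We call the resulting four dimensional torus $\mathbb T$. Minors of a gradient are null Lagrangians \cite{Ball}, so the average over $\mathbb T$ of any minor of $\bar F+\nabla u$ is the same minor of $\bar F$. Principal minors are even under the reflection. Hence
\begin{equation}
\avv{P(F)}=P(\bar F)=-2(3-s_2)-(1+b)(1-s_3)\le0 .\label{avP}
\end{equation}
Here $s_2,s_3$ are the elementary symmetric functions of the eigenvalues of $B$. Since these are positive with sum 3, one has $s_2\le3$ and $s_3\le1$.

\head{Step 2: Dilations and Lorentz transformations.}
Let $L$ be a proper orthochronous Lorentz matrix. Write it as a rotation $R$ times a boost with Lorentz factor $\gamma$ in the direction ${\bf n}$. Then $L_{00}=\gamma$ and
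\begin{equation}
\nu\equiv\gamma+2-\tr L_s=(3-\tr R)+(\gamma-1)(1-{\bf n}\cdot R{\bf n})\ge0 .
\end{equation}
The matrix $L^{-1}=\eta L^T\eta$ has the same principal minors as $L$. By Jacobi's identity, complementary principal minors of $L$ are therefore equal. This gives $M_s=M_t$ and $\det L_s=\gamma$, so that for $\lambda>0$
\begin{equation}
P(\lambda L)=(\lambda-1)^2(\lambda^2+3\lambda+5)+(\lambda+\lambda^3)(\gamma-1)+4\lambda\nu .\label{Pgroup}
\end{equation}
All three terms are non negative, and they vanish together only for $\lambda L=I$. Outside the compact set $\frac12\le\lambda\le2$, $\gamma\le2$, the first two add up to at least $c\,(1+\lambda^4+(\lambda+\lambda^3)\gamma)$. For every $r>0$ there is thus a $c_r>0$ such that
\begin{equation}
P(\lambda L)\ge c_r\big(1+\lambda^4+(\lambda+\lambda^3)\gamma\big)\qquad\mbox{if }|\lambda L-I|\ge r/2 .\label{grow}
\end{equation}

\head{Step 3: Large deviations.}
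For an admissible system define $E=(\hat g\eta)^{1/2}=I+O(\delta)$ by its power series. Then $\hat g=E\eta E^T$ and $\det E=1$, and (\ref{trafo}) becomes
\begin{equation}
F=\lambda E_yLE_x^{-1},\qquad\lambda^4=\det F,
\end{equation}
with $L$ a proper Lorentz matrix. It is orthochronous, because $dx^0$ and $dy^0$ are timelike everywhere and point to the same side of the initial end.

The singular values of $L$ are $e^{\alpha},1,1,e^{-\alpha}$, with $\cosh\alpha=\gamma$. Therefore {\em all} minors of $L$, of any order, are bounded by $2\gamma$. The Cauchy-Binet formula now yields
\begin{equation}
|P(F)-P(\lambda L)|\le C\delta(\lambda+\lambda^2+\lambda^3)\gamma\le C\delta(\lambda+\lambda^3)\gamma .
\end{equation}
Moreover $|F|\le C\lambda\gamma$. If $\delta$ is small, depending on $r$, then $|F-I|\ge r$ implies $|\lambda L-I|\ge r/2$, and (\ref{grow}) absorbs the error. With a new $c_r$,
\begin{equation}
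P(F)\ge c_r\,(1+|F|+\det F)\qquad\mbox{if }|F-I|\ge r .\label{far}
\end{equation}

\head{Step 4: Small deviations.}
Expanding (\ref{P}), the constant and linear terms cancel:
\begin{equation}
P(I+A)=P_2(A)+O(|A|^3),\qquad P_2=4M_s-M_t .
\end{equation}
If $A$ is the sum of a dilation $sI$, an infinitesimal rotation with vector ${\bf w}$, and a boost with velocity ${\bf v}$, then $P_2(A)=9s^2+4{\bf w}^2+{\bf v}^2$. So $P_2$ is positive definite on the kernel of $K$. By compactness of the unit sphere there are $\theta,c_0>0$ with
\begin{equation}
|KA|^2+\theta P_2(A)\ge2c_0|A|^2\qquad\mbox{for all }A .\label{finsler}
\end{equation}

Consider the Taylor remainder $\mathcal R=\mathcal L(I+A)-\mathcal L(I)-\sigma:A$. The function $\mathcal L$ is smooth in $S_x$, $J[x]$ and $A$. For $S_x=0$ and $J[x]=0$ its quadratic term is $|KA|^2$. Hence $\mathcal R=|KA|^2+O((\delta+|A|)|A|^2)$. Using also (\ref{K}), we can fix $r\le1/10$ such that for $|A|\le r$ and all small $\delta$
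\begin{equation}
\theta P+\mathcal R\ge c_0|A|^2,\qquad\theta P+3|S_x|^2+3|S_y|^2\ge c_0|A|^2 .\label{near}
\end{equation}
In this region $\frac12\le\det F\le2$.

\head{Step 5: Conclusion.}
For $|A|>r$ we drop the non negative term $|S_y|^2\det F$ from $\mathcal R$ and use $|\sigma|\le C\delta$. This gives $\mathcal R\ge-C\delta(1+|F|+\det F)$. We now choose $\delta$ so small that this is dominated by $\theta$ times (\ref{far}). Together with (\ref{near}) it follows that, at every point, both
\[
\theta P+\mathcal R\qquad\mbox{and}\qquad\theta P+3|S_x|^2+6|S_y|^2\det F
\]
are at least $c\,\{\min(|A|,|A|^2)+(\det F-2)_+\}$.

Average these inequalities, use (\ref{avP}), and put $V=\avv{\det F}$. The second one gives
\begin{equation}
c\,\{d+(V-2)_+\}\le3J[x]+6VJ[y].
\end{equation}
Since $J\le\delta^2$, this forces $V\le4$ for small $\delta$, and (\ref{rig}) follows.

If $x$ is stationary, (\ref{EL}) applies to $\varphi=y-x$ and gives $\avv{\sigma:A}=0$. Also $\avv{\mathcal L(I)}=0$. Therefore $\avv{\mathcal R}=V(J[y]-J[x])$, and the first inequality gives (\ref{min}). If $y$ is another minimum or another stationary system, then $J[y]=J[x]$ and $d=0$, so that $F=I$. \hfill$\square$

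\section{All orders}

We need a norm which permits very large gradients. Extend scalars evenly to $\mathbb T$, and matrices by $f(-t,{\bf x})=\eta f(t,{\bf x})\eta$. Let $\omega_f(r)$ be the largest root mean square deviation of $f$ from its mean on a four dimensional coordinate ball of radius $r$. With $\ell$ the diameter of a cell of $\mathbb T$, define
\begin{equation}
\|f\|=\sup|f|+\int_0^\ell\omega_f(r)\,\frac{dr}{r}.
\end{equation}
This is the norm of Dini mean oscillation \cite{Spanne,DK}. It adds up the amplitude of $f$ over all length scales. If the extension is Lipschitz, $\omega_f(r)\le C\min(\sup|f|,\,r\sup|\partial f|)$, and so
\begin{equation}
\|f\|\le C\sup|f|\;\ln\Big(e+\frac{\ell\sup|\partial f|}{\sup|f|}\Big).\label{log}
\end{equation}
Between stellar radii and the Hubble length the logarithm is about 40, while the potentials of stars, galaxies and clusters are below $10^{-4}$ \cite{Gromes}. Second derivatives, and hence the density contrast, do not enter.

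Our assumption is that in {\em some} smooth coordinate system, with $t\in[0,\tau]$,
\begin{equation}
g=\bar a^2(t)(\eta+\bar h),\qquad\|\bar h\|\le\eps\le\eps_0 .\label{hyp}
\end{equation}
A finite norm includes the condition $\bar h_{0i}=0$ on the ends, i.e.\ the lines ${\bf x}=const.$ meet the ends orthogonally. From now on $C$, $c$ and the small number $\eps_0$ may depend on $\mathbb T$ and on the $C^2$ norm of $\ln\bar a$. They never depend on derivatives of $\bar h$.

\head{Theorem 2.} {\em Under (\ref{hyp}) there is an admissible stationary system $y=x+\xi$, smooth in the interior. By Theorem 1 it is the unique optimal system. The shift is given by a convergent series
\begin{equation}
\xi=\sum_{n\ge1}\xi^{(n)},\qquad\|\nabla\xi^{(n)}\|\le(C\eps)^n,
\end{equation}
with $\xi^{(n)}$ homogeneous of degree $n$ in $\bar h$. The perturbation $h$ defined in (\ref{a}) obeys}
\begin{equation}
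\|h\|\le C\|\bar h\|,\qquad\avv{|h|^2}\le C\avv{|\bar h|^2}.\label{quasi}
\end{equation}

Thus, although only the light cones are optimized, the whole metric is fitted as well as in any system (\ref{hyp}), up to a constant factor.

\head{Step 1: Properties of the norm.}
The following facts are essentially classical \cite{Spanne,Peetre}. We include the argument.

The means of $f$ over concentric balls of radii $r$ and $r/2$ differ by at most $C\omega_f(r)$, and $\omega_f(r)\le C\omega_f(r')$ for $r\le r'\le2r$. Summing over dyadic radii shows that functions of finite norm are continuous. It also bounds $\sup|f|$ by $C$ times the sum of the $L^2$ norm and the integral in $\|f\|$. From $\omega_{ff'}\le\sup|f|\,\omega_{f'}+\sup|f'|\,\omega_f$ we see that these functions form a Banach algebra. A bi-Lipschitz change of coordinates replaces $\omega_f(r)$ by at most $C\omega_f(Cr)$, and spatial averaging does not increase $\omega_f$.

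Let $\mathcal M$ multiply the Fourier modes $k\ne0$ by a smooth function of $k/|k|$ and remove the mode $k=0$. Here and below $|k|$ is the Euclidean length of the four dimensional wave vector. Then
\begin{equation}
\|\mathcal Mf\|\le C\|f\| .\label{CZ}
\end{equation}
Indeed, $\mathcal M$ is bounded in $L^2$. Off the origin it has a kernel which is a smooth homogeneous function of degree $-4$ plus a function which is smooth on the cell \cite{SW}. Given a small ball of radius $r$, subtract from $f$ its mean over the doubled ball, and split the result into the parts inside and outside the doubled ball. For the first part use the $L^2$ bound. For the second use that the gradient of the kernel is $O(|x|^{-5})$, and sum over dyadic shells. This gives
\[
\omega_{\mathcal Mf}(r)\le C\sum_{j\ge1}2^{-j}\omega_f(2^jr).
\]
The integral of $\omega_f(2^jr)\,dr/r$ over $(0,\ell)$ is at most $(1+j)\|f\|$. Radii comparable to $\ell$ are covered by the $L^2$ bound. This proves (\ref{CZ}).

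\head{Step 2: The linear problem.}
Let $\mathcal X$ be the space of gradients $A=\nabla\xi$ of finite norm, where
\begin{equation}
\xi=A_0x+u .\label{X}
\end{equation}
Here $A_0$ is constant, symmetric and purely spatial, and $u$ is periodic on $\mathbb T$, has mean zero, and obeys $u(-t,{\bf x})=\eta u(t,{\bf x})$. This form removes the freedom (\ref{group}). If $\sup|A|<\frac12$, then $y=x+\xi$ is a coordinate system, again with $y^0\in[0,\tau]$.

For a matrix field $H$ of finite norm we look for $A\in\mathcal X$ with
\begin{equation}
\avv{(2K^*KA-H):A'}=0\label{lin}
\end{equation}
for all gradients $A'$ of Lipschitz fields of the form (\ref{X}). The Fourier modes decouple. For $k=0$ we use that $K$ is injective on symmetric spatial matrices. For $k\ne0$ the unknown is $\zeta\otimes k$, and $K(\zeta\otimes k)=0$ means
\[
\zeta\otimes\eta k+\eta k\otimes\zeta=\tfrac12(\zeta^\mu k_\mu)\,\eta .
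\]
The left side has rank at most two, so both sides vanish, and $\zeta=0$. The linear system for $\zeta$ therefore has a positive definite matrix, and its solution defines a smooth multiplier of degree zero. By (\ref{CZ}), problem (\ref{lin}) has a unique solution $A=\mathcal GH$, and $\mathcal G$ is bounded both in $\|\cdot\|$ and in $L^2$. The problem is elliptic in all four dimensions, in spite of the Lorentzian signature.

\head{Step 3: The non linear problem.}
By (\ref{trafo}), the first variation of $J$ at $y$ is proportional to $\avv{\Sigma:\nabla\varphi}$. Here $\Sigma$ is the derivative of $(|S_y|^2-J[y])\det F$ with respect to $F$, with the number $J[y]$ held fixed. From (\ref{K}),
\begin{equation}
\Sigma=2K^*(S_x+KA)+\mathcal N(\bar h,A).
\end{equation}
The terms $S_x$ and $\mathcal N$ are convergent power series in the Banach algebra, built from products and averages. They start at first and second order, respectively, and do not involve $\bar a$. We solve
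\begin{equation}
A=-\mathcal G\big(2K^*S_x+\mathcal N(\bar h,A)\big).\label{fix}
\end{equation}
For small $\eps_0$ the right side maps a ball $\|A\|\le C\|\bar h\|$ into itself and has Lipschitz constant $O(\eps_0)$ there. This remains true for complex $\bar h$ and $A$. The iterates converge uniformly, so the fixed point is analytic in $\bar h$. Cauchy's estimate, applied to $z\bar h$ with $|z|\le\eps_0/\eps$, gives the bound on $\xi^{(n)}$. Taking $L^2$ norms in (\ref{fix}), where $\mathcal N$ carries a factor $\eps$, also gives $\avv{|A|^2}\le C\avv{|\bar h|^2}$.

The first variation now vanishes for all $\varphi$ of the form (\ref{X}). By invariance it vanishes for the infinitesimal transformations (\ref{group}) of $y$. Every shift is a sum of these two types. A translation and a scaling make $\varphi^0$ vanish on the ends. A rotation with generator $\Omega$ removes the antisymmetric part of the change of the lattice, because $\Omega\mapsto\Omega B+B\Omega$ is invertible on antisymmetric matrices for the positive matrix $B=(I+A_0)_s$. Hence $y$ is stationary, and it is admissible since $|S_y|\le C\eps$.

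The equation $\partial_\alpha\Sigma^{\mu\alpha}=0$ is smooth in the interior and satisfies the strict Legendre-Hadamard condition, by Step 2 and the smallness of $\eps$. Its $C^1$ solutions are therefore smooth there \cite{Morrey}.

\head{Step 4: The scale factor.}
In the system $y$ write $g=\bar a^2(y^0)(\eta+q)$, so that
\begin{equation}
\eta+q=\frac{\bar a^2(x^0)}{\bar a^2(y^0)}\,F^{-T}(\eta+\bar h)F^{-1}.
\end{equation}
The logarithm of the first factor is bounded by $C|\xi^0|$ and has Lipschitz constant $O(\|\bar h\|)$. By Step 1, $\|q\|\le C\|\bar h\|$. Since $\xi^0$ vanishes on the ends, Poincar\'e's inequality gives $\avv{|q|^2}\le C\avv{|\bar h|^2}$. Finally, (\ref{a}) means
\begin{equation}
a=e^\beta\bar a,\qquad e^{2\beta}=1+\av{q_{ii}}/3,\qquad\eta+h=e^{-2\beta}(\eta+q),\label{beta}
\end{equation}
and (\ref{quasi}) follows. \hfill$\square$

\head{The logarithm cannot be removed.}
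{\em For every small $s>0$ there are smooth metrics with $\|\bar h\|\le Cs$ and arbitrarily small $\sup|\bar h|$, whose optimal system has $\sup|S|\ge cs$.} By Theorem 1 no stationary system does better. Smallness of the amplitude alone therefore does not make the optimal fit uniformly good.

To prove this, note that in first order $S_y=\Pi S_x$, where $\Pi(k)$ projects orthogonally to the matrices $K(\zeta\otimes k)$. On symmetric $w$ with $\eta:w=0$ this projection is not independent of $k$. Its kernel on $\mathbb R^4$ thus does not vanish identically off the origin. Choose a smooth field $w$ of this kind, supported in $\frac12<|x|<1$, with $(\Pi w)(0)\ne0$. For an interior point $p$ and a fixed large $j_0$ put
\[
w_N(x)=\frac1N\sum_{j=j_0+1}^{j_0+N}w\big(2^j(x-p)\big).
\]
The supports are disjoint, so $\sup|w_N|\le C/N$, and (\ref{log}) gives $\|w_N\|\le C$. By homogeneity of the kernel each term contributes $(\Pi w)(0)/N$ at $p$. The periodic and mirror images and the mode $k=0$ add $O(1/N)$ in total. For the inverse metric $\eta+sw_N$, Theorem 2 then gives
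\[
S_y(p)=s\,(\Pi w)(0)+O(s/N)+O(s^2),
\]
uniformly in $N$. This proves the claim.

\section{Averaging}

From now on $x$ denotes the optimal system. Since only the linear transformations (\ref{group}) remain, tensors can be averaged component by component, as in \cite{Gromes}.

Write $h^\circ=h-\frac14(\eta:h)\eta$. Then $S=-\eta h^\circ\eta+O(|h|^2)$, and (\ref{EL}) reads
\[
\sigma=-4\eta h^\circ-J\,I+O(|h|^2),
\]
where the remainder is a fixed analytic function of $h$. Shifts with compact support give the gauge condition
\begin{equation}
|\partial_0h^\circ_{\mu0}+\partial_ih^\circ_{\mu i}|\le C|h||\partial h| .\label{gauge}
\end{equation}
The relative sign is opposite to that in the harmonic gauge. Because $S$ is conformally invariant, (\ref{gauge}) also holds for $q$.

Shifts which depend only on time give $\av{\sigma^{\mu0}}=0$ on every slice. Together with (\ref{a}) this yields
\begin{equation}
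\av{h_{ii}}=0,\qquad|\av{h_{00}}|+|\av{h_{0i}}|\le C\big(\av{|h|^2}+J\big).
\end{equation}
The averaged linearized Friedmann equations contain only $\av{h_{00}}$, $\av{h_{ii}}$ and their time derivatives. There is thus no backreaction in first order, and no boundary terms have to be neglected.

\section{Backreaction}

Let $G_{\mu\nu}+\Lambda g_{\mu\nu}=\kappa T_{\mu\nu}$, and assume the weak energy condition, $T_{\mu\nu}u^\mu u^\nu\ge0$ for timelike $u$. With $\mathcal H=a'/a$, the density and pressure mimicked by backreaction are defined by
\begin{align}
\kappa a^2\rho_b&=3\mathcal H^2-\Lambda a^2-\kappa\av{T_{00}},\\
\kappa a^2p_b&=-2\mathcal H'-\mathcal H^2+\Lambda a^2-\kappa\av{T_{ii}}/3 .
\end{align}
We average these over a window in time. Fix a smooth $\chi(t)$ with compact support in $(0,\tau)$ and $\int\chi^2dt=1$, and put $[f]=\int\chi^2\av f\,dt$. The constants, including $\eps_0$, may now also depend on $\chi$ and $\Lambda$. They do not depend on the matter. By $h^{TT}$ we mean the transverse traceless part of $h_{ij}$ on each slice, taken to be zero for the spatially constant mode.

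\head{Theorem 3.} {\em Under (\ref{hyp}) one has, in the optimal system, $[\,|\partial h|^2]\le C$ and}
\begin{gather}
c\,[\,|\partial h|^2]-C\eps\;\le\;[\kappa a^2\rho_b]\;\le\;C\,[\,|\partial h^{TT}|^2]+C\eps,\label{rho}\\
\big|[\kappa a^2(\rho_b-3p_b)]\big|\le C\eps .\label{trace}
\end{gather}

The two inequalities (\ref{rho}) show that backreaction controls the whole gradient of the perturbation, and is itself controlled by the two radiative components. Here the choice of gauge is essential, since a small but rapidly oscillating shift can make $\partial h$ arbitrarily large. The idea of multiplying the field equations by the perturbation and using the positivity of $T$ is that of Green and Wald \cite{GW}.

\head{Step 1: The field equations.}
We work with $q$ and $\bar a$ and return to $a$ at the end. The optimal lattice differs from the original one by $O(\eps)$, which does not affect the constants. The exact equations have the form
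\begin{equation}
\kappa T=\bar G+\Lambda\bar a^2\eta+G^{(1)}(q)-Q(\partial q)+\partial_\alpha r^\alpha+b^\alpha(t)\,\partial_\alpha q+f,\label{field}
\end{equation}
\[
|r|\le C|q||\partial q|,\qquad|f|\le C|q|(1+|\partial q|^2).
\]
Here $\bar G$ belongs to $\bar a^2\eta$, $G^{(1)}$ is the Einstein tensor linearized around $\eta$, $Q$ is a quadratic form with constant coefficients, and $b^\alpha$ is bounded in $C^1$.

To obtain (\ref{field}), note that the Einstein tensor of $\eta+q$ is a sum of terms $\Phi(q)\partial^2q$ and $\Psi(q)\partial q\partial q$ with analytic coefficients. Write $(\Phi(q)-\Phi(0))\partial^2q$ as a divergence plus terms of the second type. The conformal factor $\bar a^2$ supplies $\bar G$, $b^\alpha$ and a part of $f$. For periodic $v$, the average of $Q(\partial v)$ is minus the average of the second order Einstein tensor $G^{(2)}(v)$.

Put
\[
D=[\,|\partial q|^2],\qquad U=[\kappa|T|],\qquad Z=1+D+U .
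\]
These are finite by interior smoothness. Multiply (\ref{field}) by $\chi^2\psi$, where $\psi$ is smooth in the interior and $|\psi|\le C\eps$. After a partial integration of $\partial_\alpha r^\alpha$,
\begin{equation}
\big|[\psi:G^{(1)}(q)]\big|\le C\eps Z+C\eps\,[\,|\partial\psi||\partial q|\,].\label{test}
\end{equation}

\head{Step 2: The source is small in a weak norm.}
Let $\psi$ be the solution with mean zero of $-\Delta_4\psi=G^{(1)}(q)$ on $\mathbb T$, with $\Delta_4$ the Euclidean Laplacian. It is a multiplier of degree zero applied to $q$, so (\ref{CZ}) gives $|\psi|\le C\eps$. With $Y=[\,|\partial\psi|^2]$, partial integration shows $[\psi:G^{(1)}(q)]=Y+O(\eps^2)$. Then (\ref{test}) gives $Y\le C\eps Z+C\eps\sqrt{YD}$, and hence $Y\le C\eps Z$.

Let $v=\chi q$, continued by zero to the rest of $\mathbb T$, with Fourier coefficients $\tilde v(k)$. We abbreviate $\int dt\av{\cdots}$ by $\int$. Commuting $\chi$ with the derivatives, $G^{(1)}(v)$ is the divergence of a field $-\chi\partial\psi+O(\eps)$, plus a term $O(\eps)$. By (\ref{gauge}) also $\int|\partial_\alpha v^\circ_{\mu\alpha}|^2\le C\eps^2Z$. Therefore
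\begin{equation}
\sum_{k\ne0}n(k,\tilde v(k))\le C\eps Z,\qquad n(k,w)\equiv|k|^{-2}|G^{(1)}(k)w|^2+|w^\circ k|^2 .\label{n}
\end{equation}

\head{Step 3: Positivity.}
We determine the zeros of $n(k,w)$ for real $k\ne0$ and complex symmetric $w$. We use two standard facts \cite{Isaacson,Wald}. The solutions of $G^{(1)}(k)w=0$ are the gauge modes $k\otimes\zeta+\zeta\otimes k$, and in addition, for null $k$, the transverse traceless waves. On these solutions the averaged quadratic term is gauge invariant, with $Q_{00}(k,w)=\frac14k_0^2|w^{TT}|^2$.

A gauge mode with $w^\circ k=0$ vanishes. Indeed, contraction with $\bar\zeta$ gives $w^\circ:\bar w=|w^\circ|^2=0$. So $w$ is a multiple of $\eta$ of rank at most two. Hence, if $n(k,w)=0$ and $w\ne0$, then $k$ is null, $w^{TT}\ne0$, and $Q_{00}(k,w)>0$. Compactness of the set $|k|=|w|=1$ gives
\begin{equation}
c|k|^2|w|^2\le Q_{00}(k,w)+Cn(k,w),\qquad c|k|^2|w|^2\le|k|^2|w^{TT}|^2+n(k,w).
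\end{equation}
The discontinuity of $w^{TT}$ at ${\bf k}=0$ is harmless, since $n$ alone is positive there.

Put $\bar Q=\int Q(\partial v)$. The cross terms containing $\chi'$ are $O(\eps\sqrt D+\eps^2)$, so $\int|\partial v|^2=D+O(\eps Z)$ and $\bar Q=[Q(\partial q)]+O(\eps Z)$. Summing over $k$ and using (\ref{n}),
\begin{equation}
cD-C\eps Z\le\bar Q_{00}\le C\,[\,|\partial q^{TT}|^2]+C\eps Z .\label{Q00}
\end{equation}

\head{Step 4: The trace.}
The second variation of the Einstein-Hilbert action says that the quadratic part of $\int\sqrt{-g}\,R$ for the metric $\eta+v$ is $-\frac12\int v^{\mu\nu}G^{(1)}_{\mu\nu}(v)$. Inserting $R=-g^{\mu\nu}G_{\mu\nu}$ and expanding, one finds
\begin{equation}
\eta:\bar Q=-\int\eta:G^{(2)}(v)=-\int\Big(\tfrac32v^{\mu\nu}-\tfrac12(\eta:v)\eta^{\mu\nu}\Big)G^{(1)}_{\mu\nu}(v).
\end{equation}
Up to $O(\eps Z)$ this is of the form $[\psi:G^{(1)}(q)]$, with $\psi$ a linear algebraic function of $q$. By (\ref{test}),
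\begin{equation}
|\eta:\bar Q|\le C\eps Z .\label{Qtr}
\end{equation}

\head{Step 5: The averaged equations.}
Average (\ref{field}) and move the derivatives in the linear terms and in $\partial_\alpha r^\alpha$ onto the functions of time. The result is
\begin{equation}
[\bar G+\Lambda\bar a^2\eta-\kappa T]=\bar Q+O(\eps Z).\label{averaged}
\end{equation}
Since $T_{00}\ge0$, the $00$ component and (\ref{Q00}) give $D\le C+C\eps Z$. Next choose ten constant timelike vectors $u_A$ such that the $u_A\otimes u_A$ span the symmetric matrices. The weak energy condition implies $|T|\le C\sum_AT(u_A,u_A)$, and (\ref{averaged}) then gives $U\le C(1+D)+C\eps Z$. Thus $Z\le C+C\eps Z$, and for small $\eps_0$ we conclude $Z\le C$.

It remains to replace $\bar a$ by $a=e^\beta\bar a$. One has $\av{G^{(1)}_{ii}(v)}=-\partial_t^2\av{v_{ii}}$. The modes ${\bf k}=0$ in (\ref{n}) therefore give $\int(\partial_t\av{v_{ii}})^2\le C\eps$, and by (\ref{beta})
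\begin{equation}
|\beta|\le C\eps,\qquad[\beta'^2]\le C\eps .
\end{equation}
After partial integration of the terms linear in $\beta$, the averages $[\mathcal H^2]$, $[\mathcal H']$ and $[a^2]$ differ from those of $\bar a$ by $O(\eps)$. So (\ref{averaged}) becomes
\[
[\kappa a^2\rho_b]=\bar Q_{00}+O(\eps),\qquad3[\kappa a^2p_b]=\bar Q_{ii}+O(\eps).
\]
By (\ref{beta}) also $[\,|\partial h|^2]\le C(D+\eps)$ and $[\,|\partial q^{TT}|^2]\le C([\,|\partial h^{TT}|^2]+\eps)$. The theorem follows from (\ref{Q00}) and (\ref{Qtr}). \hfill$\square$

\head{Dark energy.}
Combining (\ref{rho}) and (\ref{trace}) gives $[\kappa a^2(\rho_b+3p_b)]\ge-C\eps$, that is
\begin{equation}
[\mathcal H']\le\Big[\frac{\Lambda a^2}{3}-\frac\kappa6(T_{00}+T_{ii})\Big]+C\eps .
\end{equation}
Here $\mathcal H'$ is $a$ times the second derivative of $a$ with respect to cosmic time. Inhomogeneities can thus raise the acceleration by at most $O(\eps)$. If in addition $[\,|\partial h^{TT}|^2]=O(\eps)$, both $\rho_b$ and $p_b$ are $O(\eps)$ on average. This is the non perturbative form of the estimate in \cite{Gromes}. For families with amplitude $O(s)$ and bounded derivatives, as in \cite{GW}, and with $\bar h_{0i}=0$ on the ends, (\ref{log}) gives the rate $s\ln(1/s)$.

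\head{The power of $\eps$ is optimal.}
Take $\Lambda=0$, $1\le t\le2$, and
\[
g=t^4w^2\eta,\qquad w=1+s\cos kx^1,\qquad sk^2=\mu,
\]
with $\mu$ small and fixed and $k$ a large lattice wave number. The Einstein tensor differs by $O(\mu)$ from that of the dust universe $t^4\eta$, so the weak energy condition holds. The given system has $S=0$ and is optimal, with $h^{TT}=0$ and $\eps\le Cs\ln(1/s)$. The conformal transformation law of the Einstein tensor gives exactly
\begin{equation}
\kappa a^2\rho_b=\av{(\partial_1\ln w)^2},\qquad p_b=-\tfrac53\rho_b .
\end{equation}
The first expression is $\frac12\mu s\,(1+O(s))$. No higher power of $\eps$ is therefore possible in (\ref{trace}) or in the upper bound of (\ref{rho}). The example also shows that the remainder has no universal equation of state. The ratio $-1/21$ of \cite{Gromes} belongs to the model and gauge used there.

\head{Redshift.}
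Finally we relate $a$ to observations. Let $[t_1,t_2]$ be an interval on which $\chi$ does not vanish, and for a light ray put $X=\int_{t_1}^{t_2}|\partial h|\,dt$. The covariant spatial momentum ${\bf p}$ follows a Hamiltonian flow which depends only on the light cones. The Hamiltonian is $|{\bf p}|(1+O(\eps))$, and $|d{\bf p}/dt|\le C|{\bf p}||\partial h|$. The direction of ${\bf p}$ thus changes by at most $CX$. The redshift between observers at rest in the optimal system obeys
\begin{equation}
\Big|\ln(1+z)-\ln\frac{a(t_2)}{a(t_1)}\Big|\le C(X+\eps).
\end{equation}

Distribute the initial data uniformly over the box and over the shell $1\le|{\bf p}|\le2$. Until the integral of $|\partial h|$ along the ray reaches 1, one has $|{\bf p}|\le C'$ for a constant $C'$. So $\min(1,X)$ is at most the integral of $|\partial h|$ over those times at which $|{\bf p}|\le C'$. Liouville's theorem and (\ref{rho}) now give
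\begin{equation}
\mbox{mean of }\min(1,X)\le C\int_{t_1}^{t_2}\av{|\partial h|}\,dt\le C\big([\,|\partial h^{TT}|^2]+\eps\big)^{1/2},
\end{equation}
with $C$ depending on the interval. If $[\,|\partial h^{TT}|^2]=O(\eps)$, a typical ray keeps its direction and has the R-W redshift up to $O(\sqrt\eps)$, whether or not it has passed through caustics.

\section{Summary and conclusions}

The optimal fit proposed in \cite{Gromes} can be made exact. With the single functional (\ref{J}) it exists under the condition (\ref{hyp}), it is the absolute minimum among all admissible systems, and the only remaining freedom is the eight parameter group. Its perturbation series converges at arbitrarily large density contrast. In the optimal coordinates, backreaction consists of a radiation term and a remainder linear in $\eps$, and only the remainder can increase the acceleration.

The results have limitations. We treated spatially flat models in a periodic box. The two ends are part of the data and become surfaces of constant time, so the fit depends on their choice. Neutron stars and black holes violate (\ref{hyp}), as they violate the assumptions of \cite{GW}. Theorem 3 concerns spatial averages, whereas the limit theorem of \cite{GW} is local and allows general backgrounds. Finally, we have not evaluated the constants numerically. The theorems establish how the corrections scale with $\eps$, but a certified number for our universe would require this further step.

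\end{document}
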